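\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\OO}{\mathrm O}
\newcommand{\Spin}{\operatorname{Spin}}
\allowdisplaybreaks

\begin{document}

\title[Cranks, Theta Series and Piecewise Isometries]
{Cranks, Theta Series and Piecewise Isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1990, Garvan, Kim and Stanton explained Ramanujan's partition congruences
by isometries of the lattice of $t$-cores. We show that finitely many
isometries lie behind every result of this kind. If two finite unions of
lattice cosets in a positive definite rational quadratic space of dimension
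at least $6$ have the same theta series, then one can be cut into finitely
many pieces which rational isometries rearrange into the other. The pieces
are given by congruence conditions, up to an arbitrarily small proportion of
every sphere. The theorem is false in dimensions $3$, $4$ and $5$.
It applies to isospectral lattices and to Garvan's $5$-core-birank, and a
companion theorem applies to all Ramanujan-type congruences for
multipartitions. The main step is to show that a fixed finite set of
rotations makes the lattice points on spheres into expander graphs.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Garvan, Kim and Stanton \cite{GKS} found a geometric reason for Ramanujan's
partition congruences mod $5$, $7$ and $11$. The $t$-cores are the points of
a lattice coset, and those of a given size lie on a sphere. For $t=5$, $7$
and $11$ an isometry of order $t$ permutes the relevant points freely, and a
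linear statistic, the $t$-core-crank, labels the points of each cycle.

Let $E(q)=\prod_{n\ge1}(1-q^n)$, so that
$$
\sum_{n=0}^\infty p_{-r}(n)q^n=\frac{1}{E(q)^r}
$$
enumerates $r$-tuples of partitions, or \textit{multipartitions}.
Hammond and Lewis \cite{HL} gave a crank for the congruences
\begin{equation}
p_{-2}(5n+2)\equiv p_{-2}(5n+3)\equiv p_{-2}(5n+4)\equiv0\pmod 5,
\label{eq:bicong}
\end{equation}
and Garvan \cite{Ga} gave another in terms of $5$-cores, the
$5$-core-birank. His proof rests on a theta-function identity checked by the
valence formula, and no isometry appears in it. He asked whether the methods
of \cite{GKS} extend to this case. Later cranks for multipartitions, such as
those of Rolen, Tripp and Wagner \cite{RTW}, also come from generating
functions.

There is a general question here. \textit{Must an identity or congruence for
theta series come from isometries?} Many particular identities do. Cao
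\cite{Cao} derived a large number by cutting lattices into cosets, and Conway
and Sloane \cite{CS} proved that their four-dimensional lattices are
isospectral by reflecting one onto the other in pieces. We answer the general
question.

Let $(V,Q)$ be a positive definite quadratic space over $\Q$ of dimension
$d$. A subset $A\subset V$ is \textit{periodic} if it is a finite union of
cosets of a lattice of rank $d$. We put
$$
A(n)=\{v\in A: Q(v)=n\},\qquad \theta_A(q)=\sum_{v\in A}q^{Q(v)}.
$$
An injective map $f:A\to V$ is a \textit{piecewise isometry} if $A$ can be
split into finitely many pieces, on each of which $f$ agrees with an element
of the rational orthogonal group $\OO(V)$. It is \textit{periodic} if the
pieces can be taken periodic. A piecewise isometry $f$ of $A$ onto $B$ is
\textit{almost periodic} if, for each $\epsilon>0$, some periodic piecewise
isometry from a subset of $A$ into $B$ agrees with $f$ on at least
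$(1-\epsilon)\abs{A(n)}$ points of $A(n)$, for every $n$.

\bigskip
\noindent
\textbf{First Result - Identities}

\noindent
Let $A$ and $B$ be periodic. In Theorem \ref{thm:main} we show that
\textit{for $d\ge6$ we have $\theta_A=\theta_B$ if and only if there is a
piecewise isometry of $A$ onto $B$, and it can then be taken almost
periodic}. In Theorem \ref{thm:low} we show that this fails for $d=3$, $4$
and $5$. It follows that isospectral rational lattices of rank at least $6$
are equidecomposable in the sense of Banach and Tarski. It also follows that
finitely many isometries of the lattice of pairs of $5$-cores cycle the five
classes of the $5$-core-birank.

\bigskip
\noindent
\textbf{Second Result - Congruences}

\noindent
In Theorem \ref{thm:cong} we show that \textit{for $d\ge6$ we have
$\theta_A\equiv0\pmod m$ if and only if $\Z/m\Z$ acts freely on $A$ by
piecewise isometries}. So every congruence $p_{-r}(Mn+a)\equiv0\pmod m$
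comes from such an action on cores. This includes Ramanujan's congruences for
prime powers \cite{Wa}, \cite{At}, and those of Ono \cite{On}.

\bigskip
These are existence theorems. They take the identity or congruence as a
hypothesis, and they do not list the isometries. In particular we do not
obtain the independent combinatorial proof that Garvan asked for. What we
prove is that the symmetries exist, with one finite set of isometries serving
for all $n$.

Both results depend on an expansion property of lattice points on spheres,
Theorem \ref{thm:exp}. The passage from expansion to equidecomposition
follows the matching argument of Lyons and Nazarov \cite{LN}, which
Grabowski, M\'ath\'e and Pikhurko \cite{GMP} applied to sets of positive
measure. The use of property (T) to produce expanders goes back to Margulis
\cite{Ma}. The adelic description of lattice points on a sphere, and the use
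of Ratner's $p$-adic theorems to study them, are as in Ellenberg and
Venkatesh \cite{EV}. Graphs defined by rational rotations on sums of three
squares were studied by Ellenberg, Michel and Venkatesh \cite{EMV}.

In Section \ref{sec:cores} we give the application to multipartitions.
In Section \ref{sec:main} we reduce our two results to an expansion theorem
and a covering theorem. After some preparation in Section \ref{sec:spin},
these are proved in Sections \ref{sec:exp} and \ref{sec:cover}.
Section \ref{sec:low} contains the counterexamples, and Section
\ref{sec:end} some open problems.

\subsection*{Notation}
The bilinear form $(x,y)$ is normalized by $(x,x)=Q(x)$. For a set $F$ of
isometries and a set $U$ of vectors, $FU=\{\gamma v:\gamma\in F,\ v\in U\}$.
We write $\A$ for the finite adeles of $\Q$, and $V_p$, $L_p$ for the
completions of $V$ and of a lattice $L$ at a prime $p$. The closure of a
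periodic set $A$ in $V\otimes\A$ is $\widehat A$. The map
$A\mapsto\widehat A$ is a bijection from periodic sets to compact open sets,
with inverse given by intersection with $V$. It respects unions,
intersections and differences.

\section{Core Symmetries of Multipartitions} \label{sec:cores}

We recall Bijections 1 and 2 of \cite{GKS}. A partition $\pi$ corresponds to
a vector $\vec n\in\Z^t$ with coordinate sum $0$, which encodes its $t$-core,
together with an arbitrary $t$-tuple of partitions
$(\hat\pi_0,\dots,\hat\pi_{t-1})$, its $t$-quotient. Put
$\rho=(i-\tfrac{t-1}2)_{0\le i<t}$ and $v(\pi)=t\vec n+\rho$. Then
\begin{equation}
\abs{\pi}=\frac{\|v(\pi)\|^2-\|\rho\|^2}{2t}+t\sum_{i=0}^{t-1}\abs{\hat\pi_i}.
\label{eq:size}
\end{equation}
The \textit{core vector} of $\vec\pi=(\pi_1,\dots,\pi_r)$ is
$(v(\pi_1),\dots,v(\pi_r))$. It runs over one lattice coset in a space of
dimension $r(t-1)$.

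A \textit{$t$-core statistic mod $m$} is a function of the core vector, with
values in $\Z/m\Z$, whose level sets are periodic. For example, the
$5$-core-crank of $\pi$ is $n_1+3n_2+n_3$, and the $5$-core-birank of
$(\pi_1,\pi_2)$ is the $5$-core-crank of $\pi_1$ plus twice that of $\pi_2$.
A \textit{$t$-core symmetry} is a permutation of a set of multipartitions
which fixes all $t$-quotients and acts on core vectors by a piecewise
isometry. By \eqref{eq:size} it preserves the sum of parts.

\begin{theorem}
\label{thm:multi}
Let $r\ge1$, $m\ge2$ and $0\le a<M$. Let $t$ be any multiple of $M$ with
$r(t-1)\ge6$, and let $\mathcal P$ be the set of multipartitions with $r$
components whose sum of parts is congruent to $a$ mod $M$.
\begin{enumerate}
\item[(i)] Suppose a $t$-core statistic $s$ mod $m$ takes each value equally
often on the multipartitions of $n$, for every $n\equiv a\pmod M$. Then
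$\mathcal P$ has an almost periodic $t$-core symmetry $\sigma$ of order $m$
with $s(\sigma\vec\pi)=s(\vec\pi)+1$.
\item[(ii)] Suppose $p_{-r}(Mn+a)\equiv0\pmod m$ for every $n\ge0$. Then
$\mathcal P$ has a $t$-core symmetry all of whose cycles have length $m$.
\end{enumerate}
\end{theorem}

By \cite[Theorem 4.1]{Ga}, part (i) applies to the $5$-core-birank and each
progression in \eqref{eq:bicong}. The dimension is $8$. The smallest case is
shown below.
$$
\begin{array}{ccc}
(\pi_1,\pi_2) & \mbox{Core vector} & \mbox{$5$-core-birank (mod $5$)}\\
(1,1)   & (3,-1,0,1,-3;\ 3,-1,0,1,-3) & 0\\
(2,-)   & (-2,4,0,1,-3;\ -2,-1,0,1,2) & 1\\
(-,2)   & (-2,-1,0,1,2;\ -2,4,0,1,-3) & 2\\
(-,1+1) & (-2,-1,0,1,2;\ 3,-1,0,-4,2) & 3\\
(1+1,-) & (3,-1,0,-4,2;\ -2,-1,0,1,2) & 4
\end{array}
$$
These five vectors have squared length $40$, and $\sigma$ carries each row to
the next. Any two rational vectors of the same length are related by a
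rational isometry. The content of the theorem is that finitely many
isometries suffice for all the spheres together.

\begin{proof}
We use Theorems \ref{thm:main} and \ref{thm:cong} of the next section.
The core vectors of members of $\mathcal P$ form a periodic set $A$, since
$M\mid t$. Take $Q(v)=\|v\|^2/2t$. By \eqref{eq:size}, the multipartitions
with core vector in a periodic set $A'\subset A$ have generating function
$$
q^{-r\|\rho\|^2/2t}\,\frac{\theta_{A'}(q)}{E(q^t)^{rt}}.
$$
In (ii) we conclude that $\theta_A\equiv0\pmod m$, and Theorem \ref{thm:cong}
applies. In (i) the level sets $A_j$ of $s$ on $A$ all have the same theta
series. Theorem \ref{thm:main} gives almost periodic piecewise isometries
$f_j$ of $A_0$ onto $A_j$, for $j\in\Z/m\Z$. Let $\sigma$ act on $A_j$ by
$f_{j+1}f_j^{-1}$. Composing the periodic approximations shows that $\sigma$
is almost periodic.
\end{proof}

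\section{Identities and Congruences for Theta Series} \label{sec:main}

Our main results are the following.

\begin{theorem}
\label{thm:main}
Let $d\ge6$ and let $A,B\subset V$ be periodic. Then $\theta_A=\theta_B$ if
and only if there is a piecewise isometry of $A$ onto $B$. In that case there
is an almost periodic one.
\end{theorem}

\begin{theorem}
\label{thm:cong}
Let $d\ge6$ and $m\ge2$, and let $A\subset V$ be periodic. Then
$\theta_A\equiv0\pmod m$ if and only if there is a piecewise isometry of $A$
onto itself all of whose cycles have length $m$.
\end{theorem}

In both theorems the ``if'' part is clear. From here to the end of Section
\ref{sec:cover} we assume $d\ge6$. We fix a lattice $L\supset A\cup B$ and
rescale $Q$ so that $(L,L)\subset\Z$. We also fix a positive multiple $N$ of
$4\det L$ such that $A$ and $B$ are unions of cosets of $NL$.

Let $S$ be a finite set of primes containing those that divide $N$, and let
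$\OO_S$ be the group of elements of $\OO(V)$ which preserve $L_p$ for all
$p\notin S$. The \textit{$S$-content} of a nonzero $v\in L$ is the largest
integer $c$ with no prime factor in $S$ such that $v\in cL$. An
\textit{$S$-class} is the finite set of all nonzero vectors of $L$ with a
given value of $Q$ and a given $S$-content. If $\gamma\in\OO_S$ and
$v,\gamma v\in L\setminus\{0\}$, then $v$ and $\gamma v$ lie in the same
$S$-class. So we first need to count points class by class.

\begin{lemma}
\label{lem:class}
For $a$ prime to $N$ let $A^{[a]}=\{v\in L: av\in A\}$. Let $C$ be an
$S$-class.
\begin{enumerate}
\item[(i)] If $\theta_A=\theta_B$, then $\theta_{A^{[a]}}=\theta_{B^{[a]}}$
and $\abs{A\cap C}=\abs{B\cap C}$.
\item[(ii)] If $\theta_A\equiv0\pmod m$, then
$\theta_{A^{[a]}}\equiv0\pmod m$ and $m$ divides $\abs{A\cap C}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the claims on theta series we may assume $d$ is even. Indeed, replacing
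$A$ by $A\times\Z$ multiplies $\theta_A$ and $\theta_{A^{[a]}}$ by the unit
$\sum_kq^{k^2}$ of $\Z[[q]]$. By the transformation law for theta series of
cosets \cite[\S4.9]{Mi}, there is a multiple $N'$ of $N$, depending only on
$L$ and $N$, such that $\theta_A\in M_{d/2}(\Gamma_1(N'))$ and
$$
\theta_{A^{[a]}}=\pm\,\theta_A\,|\,\langle a\rangle .
$$
Here we have changed $a$ mod $N$ to make it prime to $N'$,
$\langle a\rangle$ is the diamond operator, and the sign does not depend on
$A$. Diamond operators preserve the forms with integer $q$-expansion
\cite[\S\S12.3--12.4]{DI}. This gives the first claim in each part.

If $c$ has no prime factor in $S$, then
$\abs{A(n)\cap cL}=\abs{A^{[c]}(n/c^2)}$. The claims on classes follow by
M\"obius inversion.
\end{proof}

We need two theorems, which are proved in Sections \ref{sec:exp} and
\ref{sec:cover}. Fix a prime $\ell\nmid N$ such that $L_\ell$ contains an
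orthogonal sum of three hyperbolic planes. Any $\ell\nmid N$ will do if
$d\ge7$. If $d=6$ we take $-\det L$ to be a square mod $\ell$.

\begin{theorem}[Expansion]
\label{thm:exp}
Let $S$ contain $\ell$ and the primes dividing $N$, and let $\Lambda\ge2$.
There is a finite set $F\subset\OO_S$ such that
$$
\abs{FU\cap A}\ge\min\left(\Lambda\abs U,\ \tfrac23\abs{A\cap C}\right)
$$
for every $S$-class $C$ and every subset $U\subset A\cap C$.
\end{theorem}

\begin{theorem}[Covering]
\label{thm:cover}
If $\theta_A=\theta_B$, then $A\subset F_0B$ for some finite set
$F_0\subset\OO(V)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:cong}]
The constant term of $\theta_A$ shows that $0\notin A$. Take $F$ from Theorem
\ref{thm:exp} with $\Lambda=2$, and join $v,w\in A\cap C$ when $w\in Fv$ or
$v\in Fw$. A component $U$ of this graph contains $FU\cap A$, so it has at
least $\frac23\abs{A\cap C}$ points. Hence the graph is connected. The
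vertices of a finite connected graph can be listed so that consecutive ones
are at distance at most $3$ \cite{Ka}. By Lemma \ref{lem:class} we can cut
the list into blocks of $m$ consecutive vertices. Permute each block
cyclically. Every point is then moved by a product of at most $3m$ elements
of $F\cup F^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:cover} there is a finite set $F_0=F_0^{-1}$ with
$A\subset F_0B$ and $B\subset F_0A$. Choose $S$ as in Theorem \ref{thm:exp}
with $F_0\subset\OO_S$. For $U\subset A\cap C$ we have
$\abs{F_0U\cap B}\ge\abs U/\abs{F_0}$, and likewise with $A$ and $B$
interchanged. Apply Theorem \ref{thm:exp} to $B$ and to $A$ with
$\Lambda=2\abs{F_0}$. We obtain a finite set $F=F^{-1}\subset\OO_S$,
containing $1$, such that
\begin{equation}
\abs{FU\cap B}\ge\min\left(2\abs U,\tfrac23s\right),\qquad
\abs{FU'\cap A}\ge\min\left(2\abs{U'},\tfrac23s\right)
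\label{eq:hall}
\end{equation}
for all $U\subset A\cap C$ and $U'\subset B\cap C$. Here
$s=\abs{A\cap C}=\abs{B\cap C}$, by Lemma \ref{lem:class}. We regard $\{0\}$
as one more class, for which \eqref{eq:hall} is trivial.

Form the bipartite graph on disjoint copies of $A$ and $B$ in which $v\in A$
is joined to the points of $Fv\cap B$. It is a disjoint union of finite
graphs, one for each class. Recall that an augmenting path for a matching
joins two unmatched vertices and uses non-matching and matching edges
alternately. We construct matchings $f_0=\emptyset,f_1,f_2,\dots$ such that
$f_j$ is a periodic piecewise isometry, with isometries in $F$, and has no
augmenting path of length less than $2j+1$.

Suppose $f_j$ is given. An augmenting walk of \textit{type}
$(\gamma_1,\dots,\gamma_{2j+1})\in F^{2j+1}$ is a sequence
$x_i=\gamma_i\cdots\gamma_1x_0$, $0\le i\le 2j+1$, such that $x_0$ is an
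unmatched point of $A$, $x_{2j+1}$ is an unmatched point of $B$, and each
$x_{2i}$ with $i\ge1$ lies in the piece on which $f_j$ is given by
$\gamma_{2i}^{-1}$. The starting points of a given type form a periodic set.
Its closure is the set of starting points of adelic walks, defined by
replacing each set above by its closure. In particular there are no shorter
adelic augmenting walks. So in every adelic walk of length $2j+1$ the points
$x_i$ with $i$ of one parity are distinct, since a repetition could be cut
out. By compactness we can split the starting points of each type into
finitely many cosets $D$, such that the sets $\gamma_i\cdots\gamma_1D$ with
$i$ of one parity are disjoint. The walks of this type starting in $D$ are
then vertex-disjoint paths.

Go through the finitely many types and cosets in turn, and keep those paths
which meet no path kept earlier. This is a periodic condition on the starting
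point. The result is a maximal disjoint family of augmenting paths of length
$2j+1$. Switching the edges along all of them gives a periodic matching
$f_{j+1}$. By the lemma of Hopcroft and Karp \cite{HK}, applied in each
class, $f_{j+1}$ has no augmenting path of length at most $2j+1$.

Next suppose that $f_j$ leaves $u>0$ points of $A\cap C$ unmatched, and hence
also $u$ points of $B\cap C$. Let $X_0\subset A\cap C$ be the unmatched
points, and let $X_{i+1}$ be the set of partners of the points of
$FX_i\cap B$. For $i<j$ all these points are matched, so \eqref{eq:hall}
gives
$$
\abs{X_i}\ge\min\left(2^iu,\tfrac23s\right)\qquad(i\le j).
$$
The sets $Y_i\subset B\cap C$ defined from the other side satisfy the same
bound. If $i\le j$ and $2^iu\ge\frac23s$, then $FX_i\cap B$ meets $Y_i$. This
gives an augmenting path of length at most $4i+1$, so $i\ge j/2$. Hence
$$
u\le2^{1-j/2}s.
$$
Thus on each class $f_j$ is eventually constant and perfect. The limit $f$ is
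a piecewise isometry of $A$ onto $B$. The step from $f_j$ to $f_{j+1}$
affects at most $(j+1)u$ points of $A\cap C$. So $f$ agrees with $f_j$
outside a proportion at most $\sum_{i\ge j}(i+1)2^{1-i/2}$ of every class,
and $f$ is almost periodic.
\end{proof}

\begin{corollary}
\label{cor:lattices}
Two lattices in $\R^d$, $d\ge6$, with rational Gram matrices have the same
theta series if and only if one can be cut into finitely many pieces which
orthogonal transformations rearrange into the other.
\end{corollary}

\begin{proof}
Suppose the theta series agree, and rescale so that the lattices are
integral. Counting vectors in large balls shows that the determinants agree,
and that $Q$ has the same distribution modulo every integer on both lattices.
So their normalized Gauss sums modulo $p^{2j}$ agree. For large $j$ these are
positive multiples of the Weil indices at $p$ \cite{We}. A quadratic space
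over $\Q_p$ is determined by its dimension, determinant and Weil index. By
the Hasse--Minkowski theorem the lattices span isometric rational spaces, and
Theorem \ref{thm:main} applies. The converse is clear.
\end{proof}

\section{Spin Groups} \label{sec:spin}

Let $G=\Spin(V)$. It acts on $V$, and we use the same letter for an element
of $G(\Q)$ and its image in $\OO(V)$. The stabilizer of a nonzero $v\in V$ is
$G_v=\Spin(v^\perp)$. Since $\dim v^\perp\ge5$, the groups $G$ and $G_v$ are
simply connected, absolutely almost simple, and isotropic over every $\Q_p$.

Let $K_p$ be the group of elements of $G(\Q_p)$ which preserve $L_p$ and act
trivially on $L_p/NL_p$. Put $K=\prod_pK_p$ and $K^p=\prod_{p'\ne p}K_{p'}$.
As $\OO(L)$ is finite and $N\ge3$, Minkowski's lemma shows that
\begin{equation}
G(\Q)\cap K=\{\pm1\},\quad\mbox{the kernel of the action on $V$.}
\label{eq:neat}
\end{equation}
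We use the following known results.

\smallskip
\noindent
\textbf{(S1)} \textit{Transitivity.} The group $G(\Q)$ is transitive on the
nonzero vectors of $V$ with a given value of $Q$. The same holds for
$G(\Q_p)$ and nonzero vectors of $V_p$, and, if $p\nmid N$, for $K_p$ and
primitive vectors of $L_p$. This is Witt's theorem over these rings
\cite{Kn}. The determinant and spinor norm are corrected inside a
nondegenerate subspace, or unimodular sublattice, of rank at least $4$
orthogonal to the vector.

\smallskip
\noindent
\textbf{(S2)} \textit{Strong approximation} \cite[Chapters 5 and 7]{PR}.
Let $H$ be $G$ or $G_v$. Then $H(\Q)$ is discrete and cocompact in $H(\A)$,
and $H(\Q)H(\Q_p)$ is dense in $H(\A)$ for every $p$. In particular, if $K'$
is a compact open subgroup of the part of $G(\A)$ away from $p$, then
$\Delta=G(\Q)\cap G(\Q_p)K'$ is a cocompact lattice in $G(\Q_p)$, and
$G(\Q)\backslash G(\A)/K'=\Delta\backslash G(\Q_p)$.

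\smallskip
\noindent
\textbf{(S3)} \textit{Unipotent orbits} (Ratner \cite{Ra}; see also Margulis
and Tomanov \cite{MT}). Let $\Delta$ be as in (S2).
\begin{enumerate}
\item[(a)] If $u$ is a one-parameter unipotent subgroup of $G(\Q_p)$ and
$y\in\Delta\backslash G(\Q_p)$, then the points $yu(s)$, $s\in p^{-j}\Z_p$,
become equidistributed as $j\to\infty$ for a probability measure whose
support is the closure of the orbit.
\item[(b)] If $D\subset G(\Q_p)$ is generated by one-parameter unipotent
subgroups and lies in no proper algebraic subgroup of $G$ defined over $\Q$,
then $\Delta D$ is dense in $G(\Q_p)$.
\end{enumerate}
For (b) we use the arithmetic form of the orbit closure theorem
\cite[Theorem 1]{To}. It says that the closure is $\Delta P'$, where $P$ is a
$\Q$-subgroup and $P'\supset D$ has finite index in $P(\Q_p)$. Here $P=G$,
and $G(\Q_p)$ has no proper subgroup of finite index \cite[\S7.2]{PR}.

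\smallskip
\noindent
\textbf{(S4)} \textit{Matrix coefficients.} In a unitary representation of
$G_v(\Q_\ell)$, a vector fixed by a noncompact closed subgroup is fixed by
the whole group \cite{HM}. There is an integer $k$ such that the $k$th tensor
power of every unitary representation of $\mathrm{Sp}_4(\Q_\ell)$ without
nonzero invariant vectors is tempered \cite{Oh}, \cite[Theorem 1]{CHH}. This
is a quantitative form of property (T). Finally, in a tempered representation
of $\mathrm{SL}_2(\Q_\ell)$, the matrix coefficient of two unit vectors fixed
by an open subgroup $J_0$ is at most a constant, depending only on $J_0$,
times the Harish-Chandra function \cite[Theorem 2]{CHH}. At
$\left(\begin{smallmatrix}1&s\\0&1\end{smallmatrix}\right)$ this function is
$O((1+\abs s_\ell)^{-1/2})$.

\section{The Expansion Theorem} \label{sec:exp}

In this section we prove Theorem \ref{thm:exp}. Vectors divisible by a high
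power of a prime in $S$ will be handled by the following lemma.

\begin{lemma}
\label{lem:deep}
Let $\Delta_p=G(\Q)\cap G(\Q_p)K^p$. For every $\Lambda$ there is a finite
set $F\subset\Delta_p$ with $\abs{FU}\ge\Lambda\abs U$ for all finite
$U\subset V\setminus\{0\}$.
\end{lemma}

\begin{proof}
By taking powers of $F$, it is enough to prove this for one $\Lambda>1$.
If there is none, there are finite nonempty sets $U_i$ with
$\abs{\gamma U_i\setminus U_i}/\abs{U_i}\to0$ for every $\gamma\in\Delta_p$.
The images of their uniform measures in the projective space of $V_p$
accumulate at a $\Delta_p$-invariant probability measure. Averaging over
$G(\Q_p)/\Delta_p$ gives a $G(\Q_p)$-invariant one, $\nu$.

For a hyperbolic pair $e,e'\in V_p$, some element of $G(\Q_p)$ multiplies $e$
by $p^2$ and $e'$ by $p^{-2}$, and fixes $\langle e,e'\rangle^\perp$. By
Poincar\'e recurrence $\nu$ is carried by its three eigenspaces. The lines of
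$e$ and $e'$ have infinite orbits, so they are not atoms. Hence $\nu$ is
carried by $\langle e,e'\rangle^\perp$. This is impossible, because finitely
many hyperbolic planes span $V_p$.
\end{proof}

For the other vectors we use the groups $G_v$. Let $v\in L$ be nonzero, and
let $Z_v=G_v(\Q)\backslash G_v(\A)$, with invariant probability measure
$\mu$. For $g\in G(\A)$ put
$$
\Pi_v(g)=V\cap Kgv,\qquad
Z_v(g)=\{G_v(\Q)h\in Z_v:\ h\in G(\Q)Kg\}.
$$
We call $\Pi_v(1)$ the \textit{packet} of $v$. The packets partition
$L\setminus\{0\}$. Each lies in one coset of $NL$ and in one $S$-class, and
its members are divisible in $L$ by the same integers.

\begin{lemma}
\label{lem:param}
For $h=\delta^{-1}kg\in G_v(\A)$, with $\delta\in G(\Q)$ and $k\in K$, put
$\omega_g(G_v(\Q)h)=\delta v$. This defines a surjection
$\omega_g:Z_v(g)\to\Pi_v(g)$. Its fibers are orbits of
$G_v(\A)\cap g^{-1}Kg$, and they all have the same measure.
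\end{lemma}

\begin{proof}
By \eqref{eq:neat}, $h$ determines $\delta$ up to $\pm1$. Changing $h$ on the
left by $G_v(\Q)$ does not change $\delta v$. Also
$\delta v=\delta hv=kgv$. Conversely, if $kgv\in V$, then $kgv=\delta v$ for
some $\delta\in G(\Q)$ by (S1), and $\delta^{-1}kg\in G_v(\A)$. Two points in
one fiber have representatives with the same $\delta$, so the fibers are the
stated orbits. By \eqref{eq:neat}, the stabilizer of every point is
$\{\pm1\}$.
\end{proof}

Write $L_\ell=H_1\perp H_2\perp H_3\perp L'$, with hyperbolic planes $H_i$.
Let $J\cong\mathrm{SL}_2(\Q_\ell)$ be the spin group of a nondegenerate
isotropic ternary subspace of $(H_2\perp H_3)\otimes\Q_\ell$, and let
$u(s)\in J$ be the upper triangular unipotent subgroup. By (S1) we can
choose, for each $v$, an element $\kappa_v\in K_\ell$ with
$\kappa_v^{-1}v\in H_1$. Then
$$
u_v(s)=\kappa_vu(s)\kappa_v^{-1}\in G_v(\Q_\ell).
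$$
For a function $\phi$ on $Z_v$, let $P_j\phi(z)$ be the average of
$\phi(zu_v(s))$ over $s\in\ell^{-j}\Z_\ell$.

For a compact set $\Omega\subset G(\A)$, the set
$$
F(\Omega,j)=G(\Q)\cap K\,\Omega\,K\,u(\ell^{-j}\Z_\ell)\,K
$$
is finite and does not depend on $v$. If $g\in\Omega$,
$s\in\ell^{-j}\Z_\ell$, $z\in Z_v(1)$ and $zu_v(s)\in Z_v(g)$, then
\begin{equation}
\omega_g(zu_v(s))\in F(\Omega,j)\,\omega_1(z).
\label{eq:move}
\end{equation}
Indeed, if $h=\delta^{-1}k$ represents $z$ and
$hu_v(s)=\delta'^{-1}k'g$, then $\delta'\delta^{-1}=k'gu_v(-s)k^{-1}$.

\begin{lemma}
\label{lem:mix}
Let $K_\ell'$ be an open normal subgroup of $K_\ell$. There are constants
$c_0,\eta>0$, independent of $v$, such that
$$
\left|\langle P_j1_Y,1_X\rangle-\mu(X)\mu(Y)\right|
\le c_0\,\ell^{-\eta j}\sqrt{\mu(X)\mu(Y)}
$$
for all $j\ge0$ and all measurable $X,Y\subset Z_v$ invariant under
$K_\ell'\cap G_v(\Q_\ell)$.
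\end{lemma}

\begin{proof}
Let $v'$ span the orthogonal complement of $\kappa_v^{-1}v$ in
$H_1\otimes\Q_\ell$. The space spanned by $v'$, $H_2$ and $H_3$ is
nondegenerate of dimension $5$ and Witt index $2$. Its spin group is
isomorphic to $\mathrm{Sp}_4(\Q_\ell)$ and contains $J$, and conjugation by
$\kappa_v$ carries it into $G_v(\Q_\ell)$.

By (S2), the functions of mean zero in $L^2(Z_v)$ contain no nonzero vector
fixed by $G_v(\Q_\ell)$. By (S4) they contain none fixed by this
$\mathrm{Sp}_4(\Q_\ell)$, and the $k$th tensor power of this representation
is tempered. It stays tempered on the closed subgroup $J$. Apply the last
part of (S4), with $J_0=J\cap K_\ell'$, to the $k$th tensor powers of
$1_X-\mu(X)$ and $1_Y-\mu(Y)$. The matrix coefficient of these two functions
at $u_v(s)$ is therefore
$$
O\left((1+\abs s_\ell)^{-1/(2k)}\sqrt{\mu(X)\mu(Y)}\right),
$$
uniformly in $v$. Now average over $s$.
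\end{proof}

The set $Z_v(1)$ is only a part of $Z_v$. To use Lemma \ref{lem:mix} on very
small sets, we must know that every point of $Z_v(1)$ returns to it often
enough.

\begin{lemma}
\label{lem:return}
For every $j_0\ge1$ there is $j_1\ge j_0$ such that, for all $v$ and all
$z\in Z_v(1)$,
$$
\sum_{j=j_0}^{j_1}j\,P_j1_{Z_v(1)}(z)\ge1 .
$$
\end{lemma}

\begin{proof}
Let $Y_0$ be the image of $K$ in
$G(\Q)\backslash G(\A)/K^\ell=\Delta_\ell\backslash G(\Q_\ell)$. It is
compact and open. Let $\tau_j(y)$ be the proportion of
$s\in\ell^{-j}\Z_\ell$ with $yu(s)\in Y_0$. This is a locally constant
function of $y$. By (S3)(a), for $y\in Y_0$ it has a positive limit as
$j\to\infty$. So the open sets $\{y:j\tau_j(y)\ge1\}$ with $j\ge j_0$ cover
$Y_0$, and those with $j\le j_1$ suffice for some $j_1$. If $z\in Z_v(1)$,
then $z\kappa_v$ defines a point of $Y_0$, and
$P_j1_{Z_v(1)}(z)=\tau_j(z\kappa_v)$ because $\kappa_v\in K$.
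\end{proof}

\begin{lemma}
\label{lem:small}
Let $\Lambda\ge2$. There are $c>0$ and a finite set $F_1\subset\OO_S$ such
that, for all $v$ and all nonempty $U\subset\Pi_v(1)$, the set
$U'=F_1U\cap\Pi_v(1)$ satisfies
$$
\abs{U'}\ge\Lambda\abs U\qquad\mbox{or}\qquad\mu(\omega_1^{-1}U')\ge c.
$$
Moreover $\mu(Z_v(g))\ge c$ whenever $gv\in L$.
\end{lemma}

\begin{proof}
Take $c_0$ and $\eta$ from Lemma \ref{lem:mix} with $K'_\ell=K_\ell$. Choose
$j_0$ with
$$
c_0\sum_{j\ge j_0}j\ell^{-\eta j}\le\frac1{2\sqrt\Lambda},
$$
and take $j_1$ from Lemma \ref{lem:return}. Put $F_1=F(\{1\},j_1)$ and
$c=1/(2j_1^2)$. Let $X=\omega_1^{-1}U$ and $X'=\omega_1^{-1}U'$. By
\eqref{eq:move}, $P_j1_{Z_v(1)}=P_j1_{X'}$ on $X$ for $j\le j_1$. Hence
$$
\mu(X)\le\sum_{j=j_0}^{j_1}j\,\langle P_j1_{X'},1_X\rangle
\le j_1^2\,\mu(X)\mu(X')+\frac{\sqrt{\mu(X)\mu(X')}}{2\sqrt\Lambda}.
$$
If $\mu(X')<c$ this gives $\mu(X')\ge\Lambda\mu(X)$, and so
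$\abs{U'}\ge\Lambda\abs U$ by Lemma \ref{lem:param}.

Taking $U=\Pi_v(1)$ shows that $\mu(Z_v(1))\ge c$ for all $v$. If $w=gv\in L$,
choose $\delta\in G(\Q)$ with $\delta v=w$. The map
$h\mapsto\delta^{-1}hg=(\delta^{-1}h\delta)(\delta^{-1}g)$ induces a
measure-preserving bijection $Z_w\to Z_v$, which takes $Z_w(1)$ to $Z_v(g)$.
\end{proof}

\begin{lemma}
\label{lem:large}
Let $c$ be as in Lemma \ref{lem:small}, and let $\Omega\subset G(\A)$ be
compact. For all large $j$, the set $F_2=F(\Omega,j)$ has the following
property. If $U'\subset\Pi_v(1)$ has $\mu(\omega_1^{-1}U')\ge c$, and
$w\in L\cap\Omega v$, then $F_2U'$ contains at least $\frac9{10}$ of the
packet of $w$.
\end{lemma}

\begin{proof}
Choose an open normal subgroup $K'_\ell$ of $K_\ell$ contained in $g^{-1}Kg$
for every $g\in\Omega$, and take $c_0$ and $\eta$ from Lemma \ref{lem:mix}.
Write $w=gv$ with $g\in\Omega$, so that the packet of $w$ is $\Pi_v(g)$. Put
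$X=\omega_1^{-1}U'$ and $Y=\omega_g^{-1}(\Pi_v(g)\setminus F_2U')$. By
\eqref{eq:move}, $\langle P_j1_Y,1_X\rangle=0$. So
$\mu(X)\mu(Y)\le c_0^2\ell^{-2\eta j}$. The proportion of the packet missed
by $F_2U'$ is
$$
\frac{\mu(Y)}{\mu(Z_v(g))}\le\frac{c_0^2\,\ell^{-2\eta j}}{c^2},
$$
which tends to $0$ uniformly in $v$, $w$ and $U'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exp}]
For $p\in S$, Lemma \ref{lem:deep} gives a finite set
$F^{(p)}\subset\Delta_p$ which enlarges finite sets by the factor
$10\Lambda\abs S$. Its elements lie in $\OO_S$. Choose $e$ so that
$(\gamma-1)p^eL\subset NL$ for all $p\in S$ and $\gamma\in F^{(p)}$. This is
possible because $\gamma\in K_{p'}$ for all $p'\ne p$. Call a vector
\textit{deep} if it lies in $p^eL$ for some $p\in S$, and \textit{shallow}
otherwise.

The set $F^{(p)}$ maps $A\cap C\cap p^eL$ into $A\cap C$. This has two
consequences. First, at most $\frac1{10}$ of the points of $A\cap C$ are
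deep. Second, if at least half of $U$ is deep, then
$\abs{F^{(p)}U\cap A}\ge\Lambda\abs U$ for some $p\in S$. So we may assume
that at least half of $U$ is shallow.

For $p\in S$, the map $(g,x)\mapsto(x,gx)$ from
$G(\Q_p)\times(V_p\setminus\{0\})$ to the manifold of pairs $(x,y)$ of
nonzero vectors with $Q(x)=Q(y)$ is surjective, by (S1). It is a submersion,
and hence open, because the Lie algebra of $G$ maps $y$ onto $y^\perp$. By
compactness there is a compact set $\Omega_p\subset G(\Q_p)$ such that
$y\in\Omega_px$ whenever $x,y\in L_p\setminus p^eL_p$ and $Q(x)=Q(y)$. Put
$$
\Omega=\prod_{p\in S}\Omega_p\times\prod_{p\notin S}K_p.
$$
By (S1) at the primes outside $S$, we have $w\in\Omega v$ for any two shallow
vectors $v$, $w$ in the same $S$-class.

Take $F_1$ and $c$ from Lemma \ref{lem:small}, with $2\Lambda$ in place of
$\Lambda$, and take $F_2\subset\OO_S$ from Lemma \ref{lem:large}. Apply Lemma
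\ref{lem:small} to the part of $U$ in each shallow packet that it meets.
These packets lie in $A\cap C$. If the first alternative always holds, then
$\abs{F_1U\cap A}\ge\Lambda\abs U$. Otherwise $F_2F_1U$ contains
$\frac9{10}$ of every shallow packet in $A\cap C$, and hence at least
$\frac{81}{100}$ of $A\cap C$. So we may take
$F=F_1\cup F_2F_1\cup\bigcup_{p\in S}F^{(p)}$.
\end{proof}

\section{The Covering Theorem} \label{sec:cover}

In this section we prove Theorem \ref{thm:cover}. We assume that
$\theta_A=\theta_B$. Since $\widehat A$ is compact and $\widehat B$ is open,
it is enough to show that
\begin{equation}
\widehat A\subset\OO(V)\widehat B.
\label{eq:cover}
\end{equation}
We begin with the local form of this statement.

\begin{lemma}
\label{lem:local}
If $x\in\widehat A$, then $G(\A)x$ meets $\widehat B$.
\end{lemma}

\begin{proof}
Write $\widehat A=A_N\times\prod_{p\nmid N}L_p$, where
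$A_N\subset\prod_{p\mid N}L_p$, and similarly for $B$. Count the points of
$A$ and $B$ in large balls with $Q$ in a given residue class. This shows that
Haar measure on $A_N$ and on $B_N$ has the same image under $Q$. So, with
$\psi_p$ the standard character of $\Q_p$,
\begin{equation}
\int_{A_N}\prod_{p\mid N}\psi_p(a_pQ(y_p))\,dy
=\int_{B_N}\prod_{p\mid N}\psi_p(a_pQ(y_p))\,dy
\qquad(a_p\in\Q_p).
\label{eq:gauss}
\end{equation}
Suppose $\abs{a_p}_p$ is large. Then the integral of $\psi_p(a_pQ)$ over a
coset of $NL_p$ not containing $0$ vanishes, since $Q$ has no critical point
there. The integral over $NL_p$ is a nonzero Gauss sum.

Let $T$ be the set of $p\mid N$ with $x_p=0$. Let $A'$ and $B'$ be the slices
of $A_N$ and $B_N$ on which the coordinates in $T$ vanish. Fix large $a_p$
for $p\in T$ and cancel the Gauss sums. We get \eqref{eq:gauss} for $A'$ and
$B'$, with the products taken over the remaining primes. So Haar measure on
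$A'$ and on $B'$ has the same image under $Q$, and comparing supports gives
$Q(A')=Q(B')$.

Thus there is $y\in B_N$ with $y_p=0$ for $p\in T$ and $Q(y_p)=Q(x_p)$ for
the other $p\mid N$. At those primes $x_p\ne0$, and by (S1) $y_p$ lies in the
closure of $G(\Q_p)x_p$. Since $B_N$ is open, the lemma follows.
\end{proof}

We call a vector of $V_p$ \textit{rational} if it has the form $\lambda v$
with $\lambda\in\Q_p^\times$ and $v\in V\setminus\{0\}$.

\begin{lemma}
\label{lem:dense}
Suppose $x\in V_p$ is not rational, and let $D_x$ be its stabilizer in
$G(\Q_p)$. Then $G(\Q)D_x$ is dense in $G(\A)$.
\end{lemma}

\begin{proof}
For $x=0$ this is (S2), so let $x\ne0$. Identify the Lie algebra
$\mathfrak g$ of $G$ with $\wedge^2V$. Let $D\subset D_x$ be generated by the
one-parameter unipotent subgroups with tangent vectors $e\wedge w$, where
$e,w\in x^\perp$ and $Q(e)=(e,w)=0$. By (S2) and (S3)(b), applied for every
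$K'$, it is enough to show that a $\Q$-subgroup containing $D$ is all of $G$.
Let $\mathfrak h\subset\mathfrak g$ be its Lie algebra, and let
$\mathfrak h_p=\mathfrak h\otimes\Q_p$.

Suppose $Q(x)\ne0$. Then $x^\perp$ has dimension at least $5$, so it is
isotropic, and the vectors $e\wedge w$ span a nonzero ideal of the simple
algebra $\wedge^2x^\perp$. Thus $\mathfrak h_p\supset\wedge^2x^\perp$. The
quotient of $\wedge^2V_p$ by this subalgebra is the irreducible module
$x^\perp$. So either $\mathfrak h=\mathfrak g$ or
$\mathfrak h_p=\wedge^2x^\perp$. In the second case $\Q_px$ is the common
kernel of $\mathfrak h_p$, and is defined over $\Q$, contrary to hypothesis.

Suppose $Q(x)=0$. Then $\mathfrak h_p$ contains
$\mathfrak u=x\wedge x^\perp$, the nilradical of the parabolic subalgebra
which preserves $\Q_px$. The Killing form is definite on $\mathfrak g$, so
$\mathfrak g=\mathfrak h\oplus\mathfrak m$ with
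$\mathfrak m=\mathfrak h^\perp$ and
$[\mathfrak h,\mathfrak m]\subset\mathfrak m$. Now $\mathfrak m_p$ lies in
$\mathfrak u^\perp$, which is this parabolic subalgebra, and so it normalizes
$\mathfrak u$. Hence
$$
[\mathfrak u,\mathfrak m_p]\subset\mathfrak u\cap\mathfrak m_p=0.
$$
The Levi factor $\mathfrak{gl}_1\oplus\mathfrak{so}_{d-2}$ acts faithfully on
$\mathfrak u$, so $\mathfrak u$ is its own centralizer. Therefore
$\mathfrak m_p\subset\mathfrak u$, and $\mathfrak m=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cover}]
Let $W$ be the complement of $\OO(V)\widehat B$ in $V\otimes\A$. It is closed
and invariant under $\OO(V)$. Suppose that $x\in W\cap\widehat A$.

Every component of every $y\in W\cap G(\A)x$ is rational. Otherwise Lemma
\ref{lem:dense} would give $G(\A)x=G(\A)y\subset W$, contrary to Lemma
\ref{lem:local}.

Fix a prime $p_0$, and choose a primitive $v\in L$ with
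$x_{p_0}\in\Q_{p_0}^\times v$. The group $G_v(\Q_{p_0})$ fixes $x$, so (S2)
gives $G_v(\A)x\subset W$. Hence for every $p$ the orbit $G_v(\Q_p)x_p$ lies
in a countable union of lines. If $x_p$ had a nonzero projection to
$v^\perp$, this orbit would be a manifold of dimension $d-2$, which is
impossible. Therefore $x=\lambda v$, where $\lambda\in\widehat\Z$ and every
$\lambda_p$ is nonzero.

Let $b=\prod_{p\mid N}p^{\operatorname{ord}_p\lambda_p}$. Then
$\lambda/b\in\widehat\Z$ is congruent mod $N$ to an integer $a$ prime to $N$.
As $abv\equiv x\pmod{N\widehat L}$, we have $bv\in A^{[a]}$. By Lemma
\ref{lem:class} there is $w\in B^{[a]}$ with $Q(w)=Q(bv)$. Choose
$\gamma\in\OO(V)$ with $\gamma(bv)=w$. Then
$$
\gamma x=(\lambda/b)\,w\in aw+N\widehat L\subset\widehat B.
$$
This contradicts $x\in W$, and proves \eqref{eq:cover}.
\end{proof}

\section{Dimensions $3$, $4$ and $5$} \label{sec:low}

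The bound $d\ge6$ in Theorem \ref{thm:main} is best possible. The
counterexamples come from Jacobi's formula for $E(q)^3$, which is also the
source of \eqref{eq:bicong}. Let $d$ be $3$, $4$ or $5$, and let $Q$ be the
sum of the first $d$ terms of
$$
x_1^2+x_2^2+x_3^2+5x_4^2+10x_5^2.
$$
Consider the vectors $x\in\Z^d$ with $x_1$ odd, $x_2$ even and
$Q(x)\equiv2\pmod5$. Let $A$ consist of those with $x_3\equiv0\pmod4$, and
$B$ of those with $x_3\equiv2\pmod4$.

\begin{theorem}
\label{thm:low}
These periodic sets have the same theta series, but there is no piecewise
isometry of $A$ into $B$.
\end{theorem}

\begin{proof}
By the triple product identity and Jacobi's formula,
$$
\sum_{x\ \mathrm{odd}}q^{x^2}\sum_yq^{4y^2}\sum_z(-1)^zq^{4z^2}
=2qE(q^8)^3=2\sum_{k\ge0}(-1)^k(2k+1)q^{(2k+1)^2}.
$$
To obtain $\theta_A-\theta_B$ we multiply this by a series in $q^5$ and keep
the exponents congruent to $2$ mod $5$. No square is congruent to $2$ mod
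$5$, so $\theta_A=\theta_B$.

Let $x\in\Z^d$ with $Q(x)\equiv2\pmod5$. Then $\Z_5x$ splits off from
$\Z_5^d$. By cancellation, its complement is given by the first $d-1$ terms
of
$$
y_1^2+2y_2^2+5y_3^2+10y_4^2.
$$
Since $-2$ is not a square mod $5$, this form takes a value in $\Z_5$ at a
$5$-adic vector only if all the $y_i$ lie in $\Z_5$. Hence
$$
\Z_5^d=\Z_5x\oplus\{y\in x^\perp\otimes\Q_5:\ Q(y)\in\Z_5\}.
$$
So an isometry which maps a point of $A$ to a point of $B$ preserves
$\Z_5^d$.

Let $F\subset\OO(V)$ be finite. Choose a multiple $M$ of $4$, prime to $5$,
with $M\gamma\Z^d\subset4\Z[\frac15]^d$ for all $\gamma\in F$. Let
$e_1,\dots,e_d$ be the standard basis, and choose $x\in\Z^d$ with
$$
x\equiv e_1\pmod M,\qquad x\equiv e_1+e_2\pmod5.
$$
Then $x\in A$. Suppose $\gamma x\in B$ with $\gamma\in F$. Then
$\gamma(x-e_1)$ lies in $4\Z[\frac15]^d\cap\Z_5^d=4\Z^d$. So $\gamma e_1$ is
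an integer vector whose third coordinate is congruent to $2$ mod $4$. This is
impossible, since $Q(\gamma e_1)=1$.
\end{proof}

\section{Concluding Remarks} \label{sec:end}

The symmetries in \cite{GKS} are periodic. Ours use one finite set of
isometries, but they are only limits of periodic maps, and our method does
not decide when the limit can be avoided. A periodic piecewise isometry can
be checked by a finite computation. An explicit one for the $5$-core-birank
would therefore give the combinatorial proof requested in \cite{Ga}.

We have no bound for the number of isometries, because Lemma \ref{lem:return}
and Theorem \ref{thm:cover} rest on Ratner's theorems and compactness. It
would be interesting to have a small explicit set $F$ in Theorem
\ref{thm:exp} for sums of six squares, or for $7$-cores.

The sets in Theorem \ref{thm:low} are not lattices, so we do not know whether
Corollary \ref{cor:lattices} holds in dimensions $4$ and $5$. Dimension $4$
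is also that of the $5$-cores of a single partition. Finally, the
Dyson-birank of \cite{Ga} is not a core statistic, and its generating
function involves mock theta functions. One may ask for an analog of Theorem
\ref{thm:main} which includes it.

\end{document}
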